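\documentclass[10pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[parfill]{parskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\cond}{\mathfrak{f}}
\newcommand{\rprod}{\sideset{}{^{*}}\prod}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{A short derivation of the secondary terms in moments of quadratic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Diaconu and Twiss deduced from three hypotheses an asymptotic formula, with
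infinitely many secondary terms, for the moments of quadratic Dirichlet
$L$-functions over a rational function field. We give a simpler proof of their
theorem under the same hypotheses. Working with arbitrary local vectors in place
of twists, we obtain every residue directly as a product over places. The
divergent Euler products that arise are regularized for all the terms at once,
by an induction that crosses one wall of the fundamental chamber.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $q\equiv 1 \pmod 4$ be a prime power. For $\bs'=(s_1,\ldots,s_r)$ with
$\Re(s_k)=\frac12$, consider the moment
\[
M(\bs';D)=\sum_{\substack{d\in\mathbb{F}_q[T]\ \text{monic, square-free}\\ \deg d=D}}\
\prod_{k=1}^{r}L(s_k,\chi_d).
\]
Its main term was predicted by Andrade and Keating \cite{AK}, following
\cite{CFKRS}. At the central point, Florea \cite{Fl} obtained asymptotics for
$r\le4$, and the prediction is established in \cite{BDPW,MPPR} for every $r$
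when $q$ is large in terms of $r$. Terms of lower order were conjectured by
Diaconu, Goldfeld and Hoffstein \cite{DGH}, and for $r=3$ a term of size
$q^{3D/4}$ was found by Diaconu \cite{Dia}. For $r\ge4$, Diaconu and Twiss
\cite{DT} proposed the formula
\begin{equation}\label{eq:main}
M(\bs';D)=\sum_{n\le N}Q_n(\bs';D,q)+O_{\Theta,q,r}\big(q^{D(1+\Theta)/2}\big)
\qquad\big((N+1)^{-1}<\Theta<N^{-1}\big),
\end{equation}
where $Q_n$ is an explicit finite sum of Euler products indexed by real roots of
a Kac-Moody algebra. Their main result \cite[Theorem~6.1]{DT} deduces
\eqref{eq:main} from a bound for the coefficients of a multiple Dirichlet
series, the continuation of its twists, and the convergence of a sieve. We
recall these hypotheses in \ref{ss:hyp}. For progress on them, see
\cite{DPP,PW}.

We give a simpler proof of this conditional theorem, including the formula for
$Q_n$ (Theorem~\ref{thm:main}), and of its version at the central point
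(Theorem~\ref{thm:centre}). The work lies in finding the residues of a
generating function. In \cite{DT}, the functional equations of the twists are
written as sums over divisors, each term of the sieve is decomposed into twists,
and the local factors of the residues are then identified indirectly. The
product of these factors diverges. Its regularization is carried out for
$n\le2$, using for $n=2$ an extra symmetry of length $11$, and the general case
is stated to be similar. Two observations replace these steps.

First, at a place $v$ a quadratic character is split, ramified or inert, so a
local weight is a vector in $\mathbb{C}^3$. We allow arbitrary vectors at
finitely many places, including $\infty$. Quadratic reciprocity then acts at
every place by one constant matrix, the functional equation of $L(s,\chi)$ acts
by one diagonal matrix, and a truncated sieve is just a choice of vectors. The
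factors of the residues can be read off.

Second, the polar hyperplane of a root meets the fundamental chamber in a convex
set. Across a suitable wall, a simple reflection identifies it with the polar
hyperplane of a lower root. Induction on the height and the identity theorem
then show that every residue is a zeta-regularized Euler product. The local
series are needed only near the closed chamber, where they converge.

The sieve, the contour integral and the degree bound behind
Lemma~\ref{lem:local} come from \cite{Dia,DT}. Lemma~\ref{lem:recip} is a form
of the usual interchange of summation in multiple Dirichlet series \cite{DGH}.
For series in two variables, matrix functional equations appear in \cite{Bl} and
local test functions in \cite{KTW}. The extraction of zeta factors from an Euler
product goes back to Estermann \cite{Est} and Dahlquist \cite{Dah}. No lemma of
\cite{DT} is assumed.

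\subsection{Structure of the paper}
Section~\ref{s:prelim} contains one lemma on roots and one on characters, and
Section~\ref{s:local} contains the local estimate. In Section~\ref{s:mds} we
state the hypotheses and prove the functional equations. The residues are found
in Section~\ref{s:res}, and \eqref{eq:main} is proved in Section~\ref{s:asymp}.
For completeness, an appendix proves a known property of the $p$-parts, for which
\cite{DT} refers to Whitehead \cite{Wh}.

\section{Preliminaries}\label{s:prelim}

Throughout, $r\ge4$ and $u=q^{-1/2}$. Implied constants may depend on $q$ and $r$.

\subsection{Kac-Moody root systems}\label{ss:roots}
We use the star-shaped Dynkin diagram with centre $0$ (the vertex $r+1$ of
\cite{DT}) and outer vertices $1,\ldots,r$, and write $i\sim j$ for adjacent
vertices. On the root lattice $\mathbb{Z}^{r+1}=\bigoplus\mathbb{Z}\alpha_i$, the
product $(\alpha_i|\alpha_j)$ is $2$ if $i=j$, is $-1$ if $i\sim j$, and is $0$
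otherwise. The Weyl group $W$ is generated by the reflections
$w_ik=k-(k|\alpha_i)\alpha_i$. The real roots are the $W$-translates of the
$\alpha_i$. The height of $k=\sum k_i\alpha_i$ is $|k|=\sum k_i$.

For $\bt=(t_0,\ldots,t_r)\in\mathbb{C}^{r+1}$, put
\[
s_i=\tfrac12+t_i,\qquad x_i=q^{-t_i},\qquad k(\bt)=\sum k_it_i,\qquad x^k=q^{-k(\bt)}.
\]
The group $W$ acts by $k(w\bt)=(w^{-1}k)(\bt)$. Thus $w_i$ inverts $x_i$ and
multiplies $x_j$ by $x_i$ for $j\sim i$. Let
$C=\{\bt:\Re t_j>0\text{ for all }j\}$, and let $X$ be the interior of the
complexified Tits cone $\bigcup_w w\overline{C}$. We need three standard facts
\cite[\S1.3, Lemmas~1.6 and~3.7, Propositions~3.12 and~5.1]{Kac}.
\begin{enumerate}[label=(R\arabic*)]
\item The reflection $w_i$ permutes the positive roots other than $\alpha_i$. A
positive root that has $k_0=0$, or is a multiple of a simple root, is simple.
\item If $\alpha\ne\alpha_i$ is a root and $(\alpha|\alpha_i)>0$, then
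$\alpha-\alpha_i$ is a root.
\item The set $X$ is convex. It contains each $\bt\in\overline C$ for which the
$w_i$ with $\Re t_i=0$ generate a finite group.
\end{enumerate}

For $n\ge1$, let $\Phi_n$ be the set of positive real roots with $k_0=n$, and
put $\Phi=\bigcup\Phi_n$. Each $\Phi_n$ is finite, since $w_i\alpha>0$ gives
$k_i\le n$ for $i\ge1$.

Let $\alpha\in\Phi$, $\alpha\ne\alpha_0$. As $(\alpha|\alpha)=2$, some index $i$
has $(\alpha|\alpha_i)>0$. Let $i=i(\alpha)$ be the largest one, and put
$\alpha'=w_i\alpha$. This is a positive real root of smaller height. It lies in
$\Phi$: otherwise $i=0$ and $\alpha=\alpha_0+\alpha_j$ with $j\ge1$, whereas then
$(\alpha|\alpha_j)=1$. Starting from $w_{\alpha_0}=1$ and
$B(\alpha_0)=\emptyset$, define
\[
w_\alpha=w_{\alpha'}w_i,\qquad B(\alpha)=\{\alpha_i\}\cup w_iB(\alpha').
\]
Then $w_\alpha\alpha=\alpha_0$.

\begin{lem}\label{lem:roots} --- Let $\beta\in B(\alpha)$. Then $\beta$ is a
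positive real root with $(\alpha|\beta)>0$, and $\alpha-\beta$ is a positive root
different from $\alpha_{i(\alpha)}$ and from $\alpha_1,\ldots,\alpha_r$.
\end{lem}

\begin{proof}
Comparing norms, we see that for real roots $\alpha$ and $\beta$,
\begin{equation}\label{eq:norm}
\alpha-\beta=\alpha_j\quad\Longrightarrow\quad(\alpha|\alpha_j)=1.
\end{equation}
We use induction on the height. For $\beta=\alpha_i$ the claim follows from
(R2), since $\alpha-\alpha_i\ge\alpha'$ coordinatewise and $\alpha\ne2\alpha_i$.
Now let $\beta=w_i\beta'$ with $\beta'\in B(\alpha')$, so that
$(\alpha|\beta)=(\alpha'|\beta')>0$. As $(\alpha'|\alpha_i)<0$, we have
$\beta'\ne\alpha_i$, and $\alpha'-\beta'\ne\alpha_i$ by \eqref{eq:norm}. By (R1),
$\beta$ and $\alpha-\beta$ are positive roots other than $\alpha_i$. If
$\alpha-\beta=\alpha_j$ with $j\ge1$, then $i>j$ by \eqref{eq:norm} and the
choice of $i$. Hence $\alpha'-\beta'=w_i\alpha_j=\alpha_j$, contrary to the
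induction hypothesis.
\end{proof}

\subsection{Quadratic $L$-series}
The places $v$ of $\mathbb{F}_q(T)$ are the monic irreducibles $p$, of norm
$|p|=q^{\deg p}$, and the place $\infty$, of degree $1$. A subscript $v$ on an
expression in $u,x_0,\ldots,x_r$ means that each of these is raised to the power
$\deg v$. For instance, $u_p=|p|^{-1/2}$ and $x_{i,p}=|p|^{-t_i}$.

Fix a non-square $\theta\in\mathbb{F}_q^\times$. A \emph{character} will mean
$\chi=\chi_d$, where $d$ is square-free with leading coefficient $1$ or $\theta$.
We put $\chi_d(p)=(d/p)$. If $\deg d$ is odd, we put $\chi_d(\infty)=0$;
otherwise $\chi_d(\infty)=1$ or $-1$ according as $d$ is monic or not. Let
\[
\cond(\chi)=\sum_{\chi(v)=0}\deg v,\qquad
\Lambda(y,\chi)=\prod_v\big(1-\chi(v)(uy)^{\deg v}\big)^{-1}.
\]
The following facts are classical \cite{Ros}. If $\cond(\chi)=0$, then
$\chi(v)=\epsilon^{\deg v}$ with $\epsilon=\pm1$, and
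$\Lambda(y,\chi)=(1-\epsilon uy)^{-1}(1-\epsilon y/u)^{-1}$. Otherwise
$\Lambda(y,\chi)$ is a polynomial of degree $\cond(\chi)-2$ with zeros on the
unit circle, so $|\Lambda(y,\chi)|\le q^{2\cond(\chi)}$ for $|y|\le q$. In both
cases,
\begin{equation}\label{eq:feL}
\Lambda(y,\chi)=y^{\cond(\chi)-2}\Lambda(1/y,\chi).
\end{equation}

We regard a vector $\phi=(\phi(1),\phi(0),\phi(-1))^\top\in\mathbb{C}^3$ as a
function of $\chi(v)$. Put
\[
\ve_0=\begin{pmatrix}1\\0\\1\end{pmatrix},\quad
\ve_1=\begin{pmatrix}0\\1\\0\end{pmatrix},\quad
\ve_2=\begin{pmatrix}1\\0\\-1\end{pmatrix},\qquad
U=\begin{pmatrix}1/2&1&1/2\\1/2&0&-1/2\\1/2&-1&1/2\end{pmatrix}.
\]
The matrix $U$ fixes $\ve_0$ and exchanges $\ve_1$ with $\ve_2$.

\begin{lem}\label{lem:recip} --- If $\sum_v\|\phi_v-\ve_0\|<\infty$, then
$\sum_\chi\prod_v\phi_v(\chi(v))$ converges absolutely, and is unchanged when
every $\phi_v$ is replaced by $U\phi_v$.
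\end{lem}

\begin{proof}
Write $\phi_v=a_v\ve_0+b_v\ve_1+c_v\ve_2$. Expanding the products gives
\[
\sum_{A,B}\,[A,B]\prod_{v\in A}b_v\prod_{v\in B}c_v\prod_{v\notin A\cup B}a_v.
\]
Here $A,B$ are disjoint finite sets of places, and $[A,B]$ is the sum of
$\prod_{v\in B}\chi(v)$ over the characters vanishing exactly on $A$. Let $m_A$
be the product of the finite places in $A$. Such characters exist only if $A$
has even total degree, and they are then $\chi_{m_A}$ and $\chi_{\theta m_A}$,
which differ by the factor $(-1)^{\deg v}$. Hence $[A,B]=2(m_A/m_B)$ if $A$ and
$B$ both have even total degree, and $[A,B]=0$ otherwise. So the series converges
absolutely, and $[A,B]=[B,A]$ by quadratic reciprocity.
\end{proof}

\section{Functions attached to the Weyl group}\label{s:local}

A polynomial $P$, possibly zero, is \emph{palindromic of degree $n$} if
$P(Y)=Y^nP(1/Y)$. Consider power series
$f_p=\sum_{k\in\mathbb{N}^{r+1}}a_k(|p|)\,x_p^k$ with the following properties.
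\begin{enumerate}
\item We have $a_{m\alpha_i}(|p|)=u_p^m$ for $m\ge0$, and $a_k(|p|)=0$ if $k_0$
and $k_1+\cdots+k_r$ are both odd.
\item Fix $i$ and the $k_j$ with $j\ne i$, and put $\nu=\sum_{j\sim i}k_j$. Then
$\sum_{k_i}a_k(|p|)Y^{k_i}$, multiplied by $1-u_pY$ if $\nu$ is even, is
palindromic of degree $2\lfloor\nu/2\rfloor$.
\item For every $\eta>0$ and $|k|\ge2$, we have $a_k(|p|)\ll_\eta|p|^{\eta|k|-1}$.
\end{enumerate}
Write $f_p=f_p^{0}+f_p^{1}+f_p^{2}$, where $f_p^{1}$ collects the terms with
$k_0$ odd and $f_p^{2}$ those with $k_1+\cdots+k_r$ odd. Set
\[
\vf_p=f_p^{0}\ve_0+f_p^{1}\ve_1+f_p^{2}\ve_2.
\]
The letter $J$ denotes either $\{1,\ldots,r\}$ or $\{0\}$. Let $U_J$ be the
identity in the first case and $U$ in the second. Define
\[
E_J=\Big(\prod_{i\in J}\diag(1-ux_i,\,1,\,1+ux_i)\Big)U_J,\qquad
K(y)=\diag\Big(\frac{1-uy}{1-u/y},\ y,\ \frac{1+uy}{1+u/y}\Big),
\]
and $K_i(y)=U_JK(y)U_J$ for $i\in J$. By inspection,
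\begin{equation}\label{eq:EK}
E_J(w_i\bt)\,K_i(x_i)=\diag(1,x_i,1)\,E_J(\bt)\qquad(i\in J).
\end{equation}
For $\eta>0$, let $\mathscr{D}_J(\eta)$ be the region where $|x_i|<q^\eta$ for
$i\in J$ and $|x_j|<q^{-(4r+2)\eta}$ for $j\notin J$.

\begin{lem}\label{lem:local} --- The power series $\psi_p=E_{J,p}\vf_p$ converges
on $\mathscr{D}_J(\eta)$, where
\begin{equation}\label{eq:est}
\psi_p=\ve_0+\Big(u_p\sum_{j\notin J}x_{j,p}\Big)\ve_1+O_\eta\big(|p|^{-1-(4r+2)\eta}\big).
\end{equation}
If $i\in J$ and both $\bt$ and $w_i\bt$ lie in $\mathscr{D}_J(\eta)$, then, as
meromorphic functions,
\begin{equation}\label{eq:feloc}
\vf_p(w_i\bt)=K_i(x_i)_p\,\vf_p(\bt).
\end{equation}
\end{lem}

\begin{proof}
Let $P_\nu$ be the part of $f_p$ of total degree $\nu$ in the $x_{j,p}$ with
$j\notin J$, multiplied by $\prod_{i\in J}(1-u_px_{i,p})$ if $\nu$ is even. Then
$\psi_p(0)=\sum_{\nu\text{ odd}}P_\nu$ and $\psi_p(1)=\sum_{\nu\text{ even}}P_\nu$.
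We obtain $\psi_p(-1)$ from $\psi_p(1)$ by negating the $x_{i,p}$ with $i\in J$.

By property 2, $P_\nu$ is palindromic of degree $2\lfloor\nu/2\rfloor$ in each
$x_{i,p}$ with $i\in J$. With property 1, this gives $P_0=1$ and
$P_1=u_p\sum_{j\notin J}x_{j,p}$. For $\nu\ge2$, the polynomial $P_\nu$ has at
most $(\nu+1)^{r+1}$ terms, each of degree at most $r\nu$ in the variables
indexed by $J$. By property 3, its coefficients are
$O_\eta(|p|^{(r+1)\nu\eta-1})$. Hence
\[
P_\nu\ll_\eta(\nu+1)^{r+1}|p|^{-1-(2r+1)\nu\eta}\quad\text{on }\mathscr{D}_J(\eta),
\]
and summing over $\nu\ge2$ gives \eqref{eq:est}. Finally, $w_i$ fixes $P_\nu$ for
even $\nu$ and multiplies it by $x_{i,p}$ for odd $\nu$. So
$\psi_p(w_i\bt)=\diag(1,x_{i,p},1)\psi_p(\bt)$, which is \eqref{eq:feloc} by
\eqref{eq:EK}.
\end{proof}

For a reduced word $w=w_{i_l}\cdots w_{i_1}$, the roots
$\beta_j=w_{i_1}\cdots w_{i_{j-1}}\alpha_{i_j}$ are the positive roots made
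negative by $w$. Put
\[
K_w=K_{i_l}(x^{\beta_l})\cdots K_{i_1}(x^{\beta_1}),\qquad\rho_w=\beta_1+\cdots+\beta_l.
\]
For the word defining $w_\alpha$, the $\beta_j$ are the elements of $B(\alpha)$.
They are positive, so this word is reduced \cite[Lemma~3.11]{Kac}.

\section{Multiple Dirichlet series}\label{s:mds}

\subsection{Generating series}\label{ss:gen}
The series of Diaconu and Pa\c sol \cite{DP} is
\begin{equation}\label{eq:Z}
Z=\sum_{d,m_1,\ldots,m_r\text{ monic}}
\frac{\chi_{d_0}(\widehat m)\,A(m_1,\ldots,m_r,d)}{|d|^{s_0}|m_1|^{s_1}\cdots|m_r|^{s_r}}.
\end{equation}
Here $d=d_0d_1^2$ with $d_0$ monic and square-free, $\widehat m$ is the part of
$m_1\cdots m_r$ prime to $d_0$, and $A$ is multiplicative. The normalized
coefficient
\[
a_k(|p|)=|p|^{-|k|/2}A(p^{k_1},\ldots,p^{k_r},p^{k_0})
\]
depends only on $k$ and the norm of $p$. Let $b_k(q^e)$ be the coefficient of
$q^{-ek(\bt)}$ in the same series formed over $\mathbb{F}_{q^e}[T]$. Of the
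axioms that define $Z$ (see \cite[\S4.1]{DT}), we use the following, written in
this normalization.
\begin{enumerate}[label=(\alph*)]
\item We have $a_{m\alpha_i}(q^e)=q^{-em/2}$ and $b_{m\alpha_i}(q^e)=q^{em/2}$.
\item For $|k|\ge2$ there are finitely many complex numbers $\lambda$, with
$|\lambda|\ge q$, and rational numbers $n_\lambda$, such that
$b_k(q^e)=\sum n_\lambda\lambda^e$ and $a_k(q^e)=\sum n_\lambda\lambda^{-e}$ for
all $e\ge1$.
\end{enumerate}
These axioms imply properties 1 and 2 of Section~\ref{s:local}. This is known
\cite{Wh,SW}, and a proof is given in the appendix.

Let $c=c_1c_2c_3$ be square-free with monic factors, and let
$\vartheta_1,\vartheta_2\in\{1,\theta\}$. The twist
$Z^{(c)}(\chi_{\vartheta_2c_2},\chi_{\vartheta_1c_1})$ is obtained from
\eqref{eq:Z} by restricting to $(dm_1\cdots m_r,c)=1$ and replacing
$\chi_{d_0}(\widehat m)$ by
$\chi_{\vartheta_1c_1d_0}(\widehat m)\chi_{\vartheta_2c_2}(d_0)$.

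\subsection{The hypotheses}\label{ss:hyp}
The following are Assumption (H1) and Conjectures 4.1 and 4.3 of \cite{DT},
without some conditions on $\mathbf{I}$ that we do not need. We assume them from
now on.
\begin{enumerate}[label=(H\arabic*)]
\item The coefficients $a_k(|p|)$ have property 3 of Section~\ref{s:local}.

\item There is a $W$-invariant series
$\mathbf{I}(\bt,z)=1+\sum_k\gamma_k(z)z^{-k(\bt)}$, absolutely convergent on $X$
for each $z>1$, with the following properties. The sum is over
$k\in\mathbb{N}^{r+1}$ with $k_0$ and $k_1+\cdots+k_r$ even and non-zero, and
$\gamma_k(z)\ll_\eta z^{\eta|k|-1}$. For every twist, the function
$\widetilde Z^{(c)}=Z^{(c)}\prod_{p\nmid c}\mathbf{I}(\bt,|p|)$ extends
holomorphically to $X$ after multiplication by $\prod_\alpha(1-qx^{2\alpha})$,
the product being over the positive real roots.

\item Write $\widetilde Z=Z\prod_p\mathbf{I}(\bt,|p|)$ in the form \eqref{eq:Z},
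and let $Z(h)$ be its subseries with $h\mid d_1$, continued meromorphically. Then
$\sum_{h\text{ monic}}\mu(h)Z(h)$ converges absolutely for $\Re t_0>0$ and
$\Re t_1,\ldots,\Re t_r\ge0$, away from the zeros of
$\prod_\alpha(1-qx^{2\alpha})$.
\end{enumerate}
The absolute convergence in (H3) is understood to be locally uniform. This is how
it is used in \cite{DT}, where the sum is taken to be meromorphic and its
residues are computed term by term. The product over $\alpha$ converges on $X$
\cite[\S2]{PW}. It has simple zeros along a locally finite family of hyperplanes,
on which $x^\alpha=\pm u$; we call them the \emph{polar hyperplanes}.

The $p$-parts $\mathbf{I}(\bt,|p|)\sum a_k(|p|)x_p^k$ of $\widetilde Z$ again have
properties 1--3. Property 1 follows from the support of $\mathbf{I}$. Uniqueness
of Laurent expansions gives $\gamma_{w_ik}=\gamma_k$, so
$\sum_{k_i}\gamma_kY^{k_i}$ is palindromic of even degree $\nu$, and property 2
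follows. Property 3 holds because a coefficient of the product is a sum of at
most $(|k|+1)^{r+1}$ terms, each satisfying the bound. From now on, $f_p$ and
$\vf_p$ refer to the $p$-parts of $\widetilde Z$. For large $\Re t_j$, summing
over $d_1$ and the $m_i$ first gives
\begin{equation}\label{eq:twist}
\widetilde Z^{(c)}(\chi_{\vartheta_2c_2},\chi_{\vartheta_1c_1})
=\sum_{(d_0,c)=1}\chi_{\vartheta_2c_2}(d_0)\prod_{p\nmid c}\vf_p\big(\chi_{\vartheta_1c_1d_0}(p)\big).
\end{equation}

\subsection{Functional equations}
Let $\Sigma$ be a finite set of places containing $\infty$, and let
$\phi=(\phi_v)_{v\in\Sigma}$ be arbitrary vectors. Put $\phi_p=\vf_p(\bt)$ for
$p\notin\Sigma$, and define, for large $\Re t_j$,
\[
Z_\Sigma(\phi;\bt)=\sum_\chi\prod_v\phi_v(\chi(v)).
\]
This is multilinear in $(\phi_v)_{v\in\Sigma}$, so these vectors may also be
allowed to depend meromorphically on $\bt$.

\begin{prop}\label{prop:fe} --- For constant $\phi$, the function
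$Z_\Sigma(\phi;\bt)$ is meromorphic on $X$, with at most simple poles along the
polar hyperplanes. For every reduced word $w$,
\begin{equation}\label{eq:fe}
Z_\Sigma(\phi;\bt)=x^{-2\rho_w}Z_\Sigma\big((K_{w,v}\phi_v)_{v\in\Sigma};\,w\bt\big).
\end{equation}
\end{prop}

\begin{proof}
Let $c$ be the product of the finite places in $\Sigma$, and write
$\chi=\chi_{\vartheta_1c_1d_0}$ with $c_1\mid c$ and $(d_0,c)=1$. For fixed
$\vartheta_1$ and $c_1$, the weight $\prod_{v\in\Sigma}\phi_v(\chi(v))$ depends
only on the signs $\chi_\theta(d_0)$ and $\chi_p(d_0)$ for $p\mid c/c_1$. It is
therefore a linear combination of the $\chi_{\vartheta_2c_2}(d_0)$ with
$c_2\mid c/c_1$. The first assertion follows from \eqref{eq:twist} and (H2).

Put $\psi_v=E_{J,v}\phi_v$ at every place. For either $J$ we have
\begin{equation}\label{eq:expand}
Z_\Sigma(\phi;\bt)=\sum_\chi\ \prod_{j\in J}\Lambda(x_j,\chi)\prod_v\psi_v(\chi(v)),
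\end{equation}
by Lemma~\ref{lem:recip} if $J=\{0\}$, and directly otherwise. On
$\mathscr{D}_J(1)$, estimate \eqref{eq:est} gives $\psi_p(\pm1)=1+O(|p|^{-2})$ and
$|p|^{2r}\psi_p(0)=O(|p|^{-2})$. By the bound for $\Lambda$, the sum over
$\cond(\chi)>0$ is dominated there by a multiple of
$\prod_p(1+O(|p|^{-2}))$. Hence \eqref{eq:expand} continues $Z_\Sigma$ to
$\mathscr{D}_J(1)$.

Let $i\in J$, and let $\bt$ and $w_i\bt$ lie in $X\cap\mathscr{D}_J(1)$. Replace
$\bt$ by $w_i\bt$, and $\phi_v$ by $K_i(x_i)_v\phi_v$ for $v\in\Sigma$. By
\eqref{eq:feloc}, the vectors outside $\Sigma$ change in the same way. By
\eqref{eq:EK}, the last product in \eqref{eq:expand} is multiplied by
$x_i^{\cond(\chi)}$. By \eqref{eq:feL}, the first is multiplied by
$x_i^{2-\cond(\chi)}$. This proves \eqref{eq:fe} for $w=w_i$ on a non-empty open
set, and hence on $X$. The general case follows by iteration.
\end{proof}

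\subsection{Generating functions for moments}\label{ss:sieve}
Let $\mathscr{W}_m=\sum\mu(h)Z(h)$, summed over the $h$ whose prime factors have
degree at most $m$. This is the subseries of $\widetilde Z$ in which $p^2\nmid d$
whenever $\deg p\le m$. At these primes, $\vf_p$ is thus replaced by its part with
$k_0\le1$, which by the values of $P_0$ and $P_1$ in Lemma~\ref{lem:local} is
\[
\vg_p=\Big(\prod_{i=1}^r(1-u_px_{i,p})^{-1},\ \ u_px_{0,p},\ \ \prod_{i=1}^r(1+u_px_{i,p})^{-1}\Big)^{\!\top}.
\]
The substitution $T\mapsto\theta T$ permutes the primes of each degree, and
exchanges the characters of monic and non-monic $d$ of odd degree. So the
restriction to monic $d$ amounts to a weight at $\infty$:
\begin{equation}\label{eq:Wm}
\mathscr{W}_m=Z_\Sigma(\phi;\bt),\qquad\Sigma=\{v:\deg v\le m\},\quad
\phi_\infty=(1,\tfrac12,0)^\top,\quad\phi_p=\vg_p.
\end{equation}
Put $\xi=q^{-s_0}=ux_0$. By \eqref{eq:expand} with $J=\{1,\ldots,r\}$, the
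function $\mathscr{W}_m$ is holomorphic near $\xi=0$ as long as $|x_i|<q$ and
$x_i\ne\pm u^{\pm1}$ for $i\ge1$. For $m\ge D$, its coefficient of $\xi^D$ is
$M(\bs';D)$. Indeed, this is clear for small $x_1,\ldots,x_r$, and it persists by
analytic continuation.

\section{Poles and residues}\label{s:res}

Fix $\epsilon=\pm1$ and $\kappa\in\mathbb{C}$ with $q^{-\kappa}=\epsilon u$. For
$\alpha\in\Phi$, let
\[
H_\alpha=\{\bt:\alpha(\bt)=\kappa\},\qquad
\res_\alpha F=\big((1-\epsilon x^\alpha/u)F\big)\big|_{H_\alpha}.
\]
With the row vectors $\ell_v=(\frac12,\epsilon^{\deg v},\frac12)$, define
\[
G_w=x^{-2\rho_w}\,\ell_\infty K_w(1,\tfrac12,0)^\top,\qquad
S_p^w=(1-|p|^{-1})\,\ell_pK_{w,p}\,\vg_p,\qquad
R_p^w=(1-|p|^{-1})\,\ell_pK_{w,p}\,\vf_p.
\]

\begin{prop}\label{prop:res} --- The product $R_{>m}=\prod_{\deg p>m}R_p^1$
converges on $H_{\alpha_0}\cap\mathscr{D}_{\{0\}}(1)$, where
$R_p^1=1+O(|p|^{-2})$, and it extends meromorphically to $H_{\alpha_0}\cap X$. If
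$\alpha\in\Phi$ and $w$ is a reduced word with $w\alpha=\alpha_0$, then
\[
\res_\alpha\mathscr{W}_m=G_w\cdot R_{>m}(w\bt)\prod_{\deg p\le m}S_p^w.
\]
\end{prop}

\begin{proof}
Take $J=\{0\}$ in \eqref{eq:expand}, with $\Sigma$ as in \eqref{eq:Wm} and
$\phi$ arbitrary. Only the character $\chi(v)=\epsilon^{\deg v}$ gives a pole at
$x_0=\epsilon u$. At this point $(1-\epsilon x_0/u)\Lambda(x_0,\chi)=(1-u^2)^{-1}$
and $\psi_v(\chi(v))=(1-u_v^2)\ell_v\phi_v$. For $p\notin\Sigma$ the latter is
$R_p^1$, so \eqref{eq:est} gives the estimate, and
\[
\res_{\alpha_0}Z_\Sigma(\phi;\bt)
=\ell_\infty\phi_\infty\cdot R_{>m}(\bt)\prod_{\deg p\le m}(1-|p|^{-1})\,\ell_p\phi_p.
\]
The choice $\phi_v=\ve_0$ for $v\in\Sigma$ continues $R_{>m}$ to the convex set
$H_{\alpha_0}\cap X$, and the identity then holds there for all $\phi$. Insert it
in \eqref{eq:fe}, with the vectors \eqref{eq:Wm}. This is allowed because
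$K_{w,v}$ has no pole along $H_\alpha$: we have $\beta_j\ne\alpha$, as
$w\beta_j<0$.
\end{proof}

\subsection{Regularized Euler products}
A \emph{monomial} is the restriction to $H_\alpha$ of a function $\pm x^k$ with
$k\in\mathbb{Z}^{r+1}$. The constants $\epsilon$, $u$ and $1/q$ are monomials.
Consider families $(F_p)$ of functions that depend only on $\deg p$ and are
holomorphic on a common neighbourhood of $\bt^*$ in $H_\alpha$. Such a family is
\emph{admissible} at $\bt^*$ if there are finitely many monomials $y$ with
$|y(\bt^*)|<1$, integers $e_y$, and $\delta>0$, such that
\begin{equation}\label{eq:adm}
F_p\prod_y(1-y^{\deg p})^{e_y}=1+O(|p|^{-1-\delta})\quad\text{uniformly near }\bt^*.
\end{equation}
We put $e_y=0$ for all other monomials. If the constant monomial $1/q$ has
exponent $e_{1/q}=0$, we define
\[
\rprod_pF_p=\prod_y(1-qy)^{-e_y}\cdot\prod_p\Big(F_p\prod_y(1-y^{\deg p})^{e_y}\Big).
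\]

\begin{lem}\label{lem:unique} --- Two systems of exponents satisfying
\eqref{eq:adm} differ only at monomials with $|y(\bt^*)|<1/q$.
\end{lem}

\begin{proof}
Let $(c_y)$ be their difference. Consider a point near $\bt^*$ where the
monomials with $c_y\ne0$ take distinct values, and let $\varrho<1$ be the largest
of their moduli. Taking logarithms gives
$\sum c_yy^n=O(\varrho^{2n}+q^{-(1+\delta)n})$ as $n\to\infty$. The generating
function $\sum c_y/(1-yz)$ of the left side has a pole on $|z|=1/\varrho$. Hence
$\varrho\le q^{-1-\delta}$. Such points are dense near $\bt^*$, so the bound also
holds at $\bt^*$.
\end{proof}

Thus $e_{1/q}$ is a locally constant function on the open set of admissible
points. Since $\prod_p(1-y^{\deg p})=1-qy$ for $|y|<1/q$, the product $\prod^*$ is
a well-defined meromorphic function wherever $e_{1/q}=0$.

\begin{lem}\label{lem:adm} --- Let $w=w_\alpha$ and
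$\bt^*\in H_\alpha\cap\overline C$. Suppose that either $\Re t_0^*>0$, or
$\Re t_j^*>0$ for all $j\ne i(\alpha)$. Then $(R_p^w)$ is admissible at $\bt^*$.
In the first case, $R_p^w=S_p^w+O(|p|^{-1-\delta})$ near $\bt^*$ for some
$\delta>0$.
\end{lem}

\begin{proof}
Consider the families that equal $\sum c_yy^{\deg p}+O(|p|^{-1-\delta})$ near
$\bt^*$ for some $\delta>0$, where the sum is finite, $c_y\in\mathbb{Z}$ and
$|y(\bt^*)|\le1$. As we may shrink $\delta$ and the neighbourhood, they form a
ring. Those that can be written with all $|y(\bt^*)|<1$ form an ideal
$\mathscr{J}$. If $|y(\bt^*)|<1$, a truncated geometric series shows that
$(1-y^{\deg p})^{-1}\in1+\mathscr{J}$.

Every element $1+\sum c_yy^{\deg p}+O(|p|^{-1-\delta})$ of $1+\mathscr{J}$ is
admissible. Indeed, multiplying by $\prod(1-y^{\deg p})^{c_y}$ gives an element of
$1+\mathscr{J}$ whose monomials are products of two or more of the former ones.
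After finitely many such steps, all monomials have modulus less than $1/q$ at
$\bt^*$, and they are absorbed in the error.

Let $y=x^\beta$ with $\beta\in B(\alpha)$. By Lemma~\ref{lem:roots}, we have
$|y|\le1$ and $|u/y|=|x^{\alpha-\beta}|<1$ at $\bt^*$. The matrix $K(y)$
multiplies $\ve_1$ by $y$, and acts on $\ve_0,\ve_2$ by
\[
\ve_0\mapsto a\ve_0+b\ve_2,\quad\ve_2\mapsto b\ve_0+a\ve_2,\qquad
a=\frac{1-u^2}{1-u^2/y^2},\quad b=\frac{u/y-uy}{1-u^2/y^2}.
\]
Hence $K(y)_p$ preserves the set
$\mathscr{V}=\ve_0+\mathscr{J}\ve_0+\mathscr{J}\ve_1+\mathscr{J}\ve_2$, and so
does $U$. So does $E_{J,p}^{-1}$, whose diagonal factors fix $\ve_1$ and have the
same shape, with $a=(1-u^2x_i^2)^{-1}$ and $b=ux_ia$. Now $\bt^*$ lies in some
$\mathscr{D}_J(\eta)$, and $E_{J,p}\vf_p\in\mathscr{V}$ by \eqref{eq:est}.
Therefore $K_{w,p}\vf_p\in\mathscr{V}$. As $\ell_p$ takes the values
$1,\epsilon^{\deg p},0$ on $\ve_0,\ve_1,\ve_2$, we get $R_p^w\in1+\mathscr{J}$.

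If $\Re t_0^*>0$, we may take $J=\{1,\ldots,r\}$. Then \eqref{eq:est} gives
$\vf_p=\vg_p+O(|p|^{-1-\delta})$. The entries of $K_{w,p}$ are
$O(|p|^{\delta/2})$ on a small neighbourhood, and the last assertion follows.
\end{proof}

\subsection{Residues of the generating function}

\begin{prop}\label{prop:reg} --- Let $w=w_\alpha$. Near every point $\bt^*$ as in
Lemma~\ref{lem:adm}, the family $(R_p^w)$ has $e_{1/q}=0$, and
\[
R_{>m}(w\bt)=\rprod_{\deg p>m}R_p^w(\bt).
\]
\end{prop}

\begin{proof}
These points are admissible, and they lie in $X$ by (R3). They include the convex
set $H_\alpha\cap C$ and lie in its closure. So they belong to a single component
$\Omega$ of the set of admissible points of $H_\alpha\cap X$. By the identity
theorem and the local constancy of $e_{1/q}$, it suffices to prove both
assertions on some non-empty open subset of $\Omega$.

We use induction on the height. For $\alpha=\alpha_0$, take the region of
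convergence in Proposition~\ref{prop:res}, where all $e_y$ may be taken to be
$0$. Otherwise, let $i=i(\alpha)$, $\alpha'=w_i\alpha$ and $w'=w_{\alpha'}$. Since
$\alpha$ is not a multiple of $\alpha_i$, there is $\bt^*\in H_\alpha$ with
$\Re t_i^*=0$ and $\Re t_j^*>0$ for $j\ne i$. This point lies in $\Omega$. Near
it, \eqref{eq:feloc} and the relation $K_w(\bt)=K_{w'}(w_i\bt)K_i(x_i)$ give
\[
R_p^w(\bt)=R_p^{w'}(w_i\bt).
\]
The map $w_i:H_\alpha\to H_{\alpha'}$ identifies the monomials on the two
hyperplanes, and sends the points near $\bt^*$ with $\Re t_i<0$ into
$H_{\alpha'}\cap C$. As $w\bt=w'(w_i\bt)$, both assertions hold at these points by
the induction hypothesis.
\end{proof}

If $\bt^*\in H_\alpha\cap\overline C$ and $\Re t_0^*>0$, Lemma~\ref{lem:adm} shows
that $(S_p^{w_\alpha})$ is admissible with the same exponents as
$(R_p^{w_\alpha})$. Near such points we may therefore define
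\[
S_\alpha=\rprod_pS_p^{w_\alpha}.
\]
Its factors are explicit rational functions, which involve neither the
coefficients of $Z$ nor $\mathbf{I}$.

\begin{cor}\label{cor:res} --- Suppose that $\bt^*\in H_\alpha\cap\overline C$ has
$\Re t_0^*>0$ and lies on no other polar hyperplane. Then $G_{w_\alpha}S_\alpha$
is holomorphic at $\bt^*$, and its value there is
$\lim_{m\to\infty}(\res_\alpha\mathscr{W}_m)(\bt^*)$.
\end{cor}

\begin{proof}
Let $w=w_\alpha$. By Propositions~\ref{prop:res} and~\ref{prop:reg}, near $\bt^*$
and for large $m$,
\[
\res_\alpha\mathscr{W}_m=G_wS_\alpha\prod_{\deg p>m}R_p^w/S_p^w.
\]
The left side is holomorphic at $\bt^*$. By Lemma~\ref{lem:adm},
$R_p^w/S_p^w=1+O(|p|^{-1-\delta})$, so the last product is holomorphic and tends
uniformly to $1$.
\end{proof}

\section{Asymptotics of moments}\label{s:asymp}

Let $\Re(s_k)=\frac12$ for $1\le k\le r$. For
$\alpha=\sum k_i\alpha_i\in\Phi_n$ and $\zeta^{2n}=1$, put
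\[
\xi_{\alpha,\zeta}=\zeta^{-1}q^{(2\alpha(\bs')-|\alpha|-1)/2n},\qquad
\alpha(\bs')=\sum_{i=1}^rk_is_i.
\]
Then $|\xi_{\alpha,\zeta}|=q^{-(1+1/n)/2}$, and with $\epsilon=\zeta^n$ we have
\begin{equation}\label{eq:xi}
1-\epsilon x^\alpha/u=1-(\xi/\xi_{\alpha,\zeta})^n.
\end{equation}
Call $\bs'$ \emph{generic} if the $\xi_{\alpha,\zeta}$ are distinct. Generic points
are dense. For generic $\bs'$, define
\begin{equation}\label{eq:Q}
Q_n(\bs';D,q)=\frac1n\sum_{\alpha\in\Phi_n}\ \sum_{\zeta^{2n}=1}
G_{w_\alpha}S_\alpha\cdot\xi_{\alpha,\zeta}^{-D},
\end{equation}
where $G_{w_\alpha}S_\alpha$ is evaluated at $\xi=\xi_{\alpha,\zeta}$ with
$\epsilon=\zeta^n$. Remark~\ref{rem:compare} checks that this is the function
$Q_n$ of \cite{DT}.

\begin{thm}\label{thm:main} --- Assume {\rm(H1)--(H3)}. Let $r\ge4$, $D\ge0$,
$N\ge1$ and $(N+1)^{-1}<\Theta<N^{-1}$. Each $Q_n(\bs';D,q)$ extends continuously
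to all $\bs'$ with $\Re(s_k)=\frac12$, and, uniformly in $\bs'$,
\[
\sum_{\substack{d\ \mathrm{monic,\ square\text{-}free}\\ \deg d=D}}\ \prod_{k=1}^rL(s_k,\chi_d)
=\sum_{n\le N}Q_n(\bs';D,q)+O_{\Theta,q,r}\big(q^{D(1+\Theta)/2}\big).
\]
\end{thm}

\begin{proof}
Let $\bs'$ be generic, $m>D$ and $\varrho=q^{-(1+\Theta)/2}$. By
Proposition~\ref{prop:fe} and \ref{ss:sieve}, $\mathscr{W}_m$ is meromorphic in
$|\xi|<q^{-1/2}$. Its poles in $|\xi|\le\varrho$ are simple, and lie among the
$\xi_{\alpha,\zeta}$ with $n\le N$. The residue theorem and \eqref{eq:xi} give
\[
M(\bs';D)=\sum_{n\le N}\frac1n\sum_{\alpha\in\Phi_n}\sum_{\zeta^{2n}=1}
(\res_\alpha\mathscr{W}_m)\,\xi_{\alpha,\zeta}^{-D}
+\frac1{2\pi\sqrt{-1}}\oint_{|\xi|=\varrho}\mathscr{W}_m\,\frac{d\xi}{\xi^{D+1}}.
\]
Let $m\to\infty$. By Corollary~\ref{cor:res}, the first term tends to
$\sum_{n\le N}Q_n$. The compact torus $|\xi|=\varrho$, $|x_1|=\cdots=|x_r|=1$
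meets no polar hyperplane, so $\mathscr{W}_m$ converges uniformly on it by (H3).
Hence the integral tends to a function $\mathscr{E}_N(\bs')$ that is continuous
for all $\bs'$ and is $O_{\Theta,q,r}(\varrho^{-D})$. This proves the formula for
generic $\bs'$.

Put $\mathscr{E}_0=M(\bs';D)$. Comparing consecutive values of $N$ gives
$Q_n=\mathscr{E}_{n-1}-\mathscr{E}_n$. This extends $Q_n$ continuously, and the
formula follows for all $\bs'$.
\end{proof}

\begin{rem}\label{rem:compare} --- In the notation of \cite{DT}, we have
$\mathrm{z}=ux$, $\mathrm{sgn}(a)=\epsilon$ and
$\mathrm{M}_w(\mathrm{z};q)=K_w^{-1}$. Their $Q_n$ has the form \eqref{eq:Q}, and
its ingredients agree with ours as follows.

Their local factor $S_p^w$ is $1-|p|^{-1}$ times the value at $\vg_p$ of the
linear form $(\frac12,\chi_a(p),\frac12)\mathrm{M}_w^{-1}$, written out in
coordinates. This is our $S_p^w$.

Their factor $2^{-l(w)}\Gamma_w(1,a;\zeta)$ is
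$\frac12(1,1,0)\,\mathrm{M}_w(q\mathrm{z};1/q)\,(1,\epsilon,1)^\top$. Replacing $u$
by $1/u$ turns $K(y)^{-1}$ into $y^{-2}K(y)$, and
$K_i^\top=\Delta K_i\Delta^{-1}$ for $\Delta=\diag(1,2,1)$. Hence
$\mathrm{M}_w(q\mathrm{z};1/q)=x^{-2\rho_w}\Delta^{-1}K_w^\top\Delta$, and their
factor is $G_w$.

Their divergent product $\prod_pS_p^w$ stands for
$R(w\bt)\prod_pS_p^w/R_p^1(w\bt)$, where $R$ is the continuation of
$\prod_pR_p^1$. This is $\lim_mR_{>m}(w\bt)\prod_{\deg p\le m}S_p^w$, which for
$w=w_\alpha$ equals $S_\alpha$ by Proposition~\ref{prop:reg} and
Lemma~\ref{lem:adm}. By Proposition~\ref{prop:res}, its product with $G_w$ is the
same for every reduced word $w$ sending $\alpha$ to $\alpha_0$. So our choice of
$w_\alpha$ is no restriction.
\end{rem}

\begin{thm}\label{thm:centre} --- Under the same hypotheses,
\[
\sum_{\substack{d\ \mathrm{monic,\ square\text{-}free}\\ \deg d=D}}L(\tfrac12,\chi_d)^r
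=\sum_{n\le N}Q_n(D,q)\,q^{(\frac12+\frac1{2n})D}+O_{\Theta,q,r}\big(q^{D(1+\Theta)/2}\big).
\]
The $n$-th term is the limit of \eqref{eq:Q} as
$\bs'\to(\frac12,\ldots,\frac12)$, and
$Q_n(D,q)=\sum_{\zeta^{2n}=1}\zeta^DP_{n,\zeta}(D)$ for polynomials $P_{n,\zeta}$
of degree less than $|\Phi_n|$.
\end{thm}

\begin{proof}
Only the shape of the limit remains to be proved. Let
$\mathfrak{S}_n=\sum_{D\ge0}Q_n(\bs';D,q)\xi^D$. For generic $\bs'$, \eqref{eq:Q}
shows that
$\mathfrak{S}_n\prod_{\alpha\in\Phi_n}\prod_\zeta(1-\xi/\xi_{\alpha,\zeta})$ is a
polynomial in $\xi$ of degree less than $2n|\Phi_n|$. By continuity of the
coefficients, this remains true at the centre, where the double product is
$(1-q^{n+1}\xi^{2n})^{|\Phi_n|}$. Now expand $\mathfrak{S}_n$ in partial fractions.
\end{proof}

The function $\mathfrak{S}_n$ is the sum of principal parts considered in
\cite{DT}, so this recovers \cite[Theorem~6.3]{DT}.

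\appendix
\section{The $p$-parts}

We deduce properties 1 and 2 for the coefficients $a_k$ of \eqref{eq:Z} from the
axioms (a) and (b) of \ref{ss:gen}. The argument is Whitehead's
\cite[Proposition~2.2.1]{Wh}; see \cite{SW} for a general version.

We write each identity over $\mathbb{F}_q$, but it holds over every
$\mathbb{F}_{q^e}$, and so is an identity of sequences in $e$. Call a linear
combination of sequences $\lambda^e$ \emph{high} if all $|\lambda|\ge q$, and
\emph{low} if all $|\lambda|\le1$. A sequence that is both high and low vanishes.
By (b), $b_k$ is high and $qa_k$ is low for $|k|\ge2$.

\emph{Property 1.} The first part is (a). Let $k_0$ and $k_1+\cdots+k_r$ be odd,
and use induction on $|k|$. The tuples $(d,m_1,\ldots,m_r)$ consisting of powers
of one linear prime contribute $qa_k$ to $b_k$. In any other tuple with $A\ne0$,
the primes of $d_0$ divide $m_1\cdots m_r$ to even order, by induction. So
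$\deg\widehat m$ is odd, as is $\deg d_0$. The substitution
$g(T)\mapsto\theta^{-\deg g}g(\theta T)$ permutes these tuples, preserves $A$, and
multiplies $\chi_{d_0}(\widehat m)$ by $(-1)^{\deg d_0\deg\widehat m}=-1$. Their
contributions therefore cancel. Hence $b_k=qa_k$, and both sides vanish.

\emph{Property 2.} Let $k'=(k_j)_{j\ne i}$, and let $P_{k'}(Y;|p|)$ be the series
that is claimed to be palindromic. By (a), $P_0=1$. Let $|k'|\ge1$, and use
induction on $|k'|$. Let $B(Y)$ be $\sum_{k_i}b_kY^{k_i}$, multiplied by $1-Y/u$ if
$\nu$ is even.

Write $m_0=d$, and fix the $m_j$ with $j\ne i$, of degrees $k_j$. Let $k'(p)$ be
the vector of their valuations at $p$, and let $g$ be the square-free part of
$\prod_{j\sim i}m_j$. By multiplicativity, the sum over $m_i$ is
\[
\pm L(s_i,\chi_g)\prod_pP_{k'(p)}(\pm Y^{\deg p};|p|)\qquad(Y=x_i).
\]
For $i=0$ this uses property 1 and reciprocity: if $A\ne0$, then
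$\chi_{d_0}(\widehat m)=(d_0/g)=\chi_g(\widehat d)$, where $\widehat d$ is the part
of $d$ prime to $g$. By \eqref{eq:feL}, the function $L(s_i,\chi_g)$, multiplied
by $1-Y/u$ if $\nu$ is even, is palindromic of degree $2\lfloor(\deg g)/2\rfloor$.

If the $m_j$ are not all powers of one linear prime, then $|k'(p)|<|k'|$ for all
$p$. By induction, they contribute to $B$ a palindromic polynomial of degree
$2\lfloor(\deg g)/2\rfloor+\nu-\deg g=2\lfloor\nu/2\rfloor$. Each of the $q$
remaining tuples contributes exactly $P_{k'}(Y;q)$. Thus $B-qP_{k'}$ is palindromic
of degree $2\lfloor\nu/2\rfloor$.

By (a) and (b), for $|k|\ge2$ the coefficient of $Y^{k_i}$ is high in $B$ and low
in $qP_{k'}$. Being palindromic is a set of linear relations among these
coefficients alone: if $|k'|=1$, the degree is $0$ and the constant term is
unconstrained. Hence the relations hold for $B$ and $qP_{k'}$ separately. \qed

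\end{document}
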